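# Gap and Limit Reachability in Multi-Priced Timed Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Scoones, Shirmohammadi and Worrell showed that the Gap Domination Problem for multi-priced timed automata with positive and negative rates is in NEXPTIME. We show that it is PSPACE-complete, and that the underlying gap problem for bounded mixed-integer bilinear systems is ∃ℝ-complete. We then remove the gap. It is decidable, and in fact NEXPTIME-complete, whether a target can be met to within *every* positive tolerance, although meeting it exactly is undecidable. The main step is a separation theorem: the least tolerance needed, taken as an infimum, is either zero or at least $2^{-2^{\mathrm{poly}}}$.

## 1. Introduction

We use the model of [18]. A *multi-priced timed automaton* (MPTA) $\mathcal A$ is a timed automaton with a finite set $L$ of locations and $k$ clocks. Each edge has a set of clocks to reset and a guard, which is a conjunction of clock constraints $\alpha\le c$ and $\alpha\ge c$ with $c\in\mathbb N$. Each location $\ell$ has a rate vector $R(\ell)\in\mathbb Z^d$. The $d$ coordinates are called *observers*.

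A run starts in the initial location $\ell_0$ at time $t_0=0$, with all clocks zero. It takes edges at times $t_1\le\dots\le t_n$, entering locations $\ell_1,\dots,\ell_n$. It is accepting if $\ell_n$ is accepting, and its *value* is $\sum_{i<n}(t_{i+1}-t_i)R(\ell_i)$.

A target $\gamma\in\mathbb Q^d$ is *dominated* if some accepting run has value at most $\gamma$ in every coordinate. We write $\gamma+\varepsilon$ for the result of adding $\varepsilon$ to every coordinate, and put
$$\delta(\mathcal A,\gamma)=\inf\{\varepsilon>0:\gamma+\varepsilon\text{ is dominated}\}\in[0,\infty].$$
We study two problems. Numbers are written in binary unless stated otherwise.

- **Gap Domination.** Given $\mathcal A$, $\gamma$ and a rational $\varepsilon>0$, accept if $\gamma-\varepsilon$ is dominated and reject if $\gamma$ is not dominated.
- **Limit Domination.** Given $\mathcal A$ and $\gamma$, decide whether $\delta(\mathcal A,\gamma)=0$.

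A *bounded mixed-integer bilinear (MIB) system* has integer data and constraints $x^\top A_iy\le b_i$, $Cx\le e$, $x\in\mathbb Z^m$, $y\in Y$, where $Y$ is a polytope. Its *Gap Satisfiability Problem* is to accept if the system is satisfiable with each $b_i$ replaced by $b_i-\varepsilon$, and to reject if it is unsatisfiable.

### Previous results

For nonnegative rates, exact domination is decidable (Larsen and Rasmussen [15]) and PSPACE-complete (Fränzle, Shirmohammadi, Swaminathan and Worrell [10]). The latter paper also treats nonnegative rates with both upper and lower bounds on observers. There the exact problem is undecidable and the gap problem is decidable. In particular, exact domination with signed rates is undecidable.

For signed rates, the best result we know of is that of Scoones, Shirmohammadi and Worrell [18]. They place Gap Domination, and Gap Satisfiability for bounded MIB systems, in NEXPTIME. We know of no earlier decidability result for Limit Domination. Running a gap algorithm with shrinking tolerance only semi-decides its complement.

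### New results

**Theorem 1.**

1. Gap Domination is PSPACE-complete.
2. For every fixed number $k\ge2$ of clocks, with guard constants in unary, Gap Domination is ∃ℝ-complete.
3. Gap Satisfiability for bounded MIB systems is ∃ℝ-complete.

Here ∃ℝ is the class of problems polynomial-time reducible to the existential theory of the reals. All our reductions to gap problems respect the promise. The lower bound in part 1 is inherited from ordinary timed automata.

**Theorem 2.**

1. If $(\mathcal A,\gamma)$ has size $\sigma$, then $\delta(\mathcal A,\gamma)$ is zero or at least $2^{-2^{\mathrm{poly}(\sigma)}}$. Doubly exponentially small positive values do occur.
2. Limit Domination is NEXPTIME-complete. Hardness holds for two clocks and guard constants in $\{0,1\}$.

Each theorem implies the NEXPTIME bound for Gap Domination in [18]. For Theorem 2, solve Limit Domination for the target $\gamma-\varepsilon$.

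Both upper bounds rest on one observation. Multiplying a real solution $x$ by a factor close to 1 barely changes its error, however large $x$ is. We use this freedom to move $x$ close to an integer point.

## 2. Tools

Throughout, $\|\cdot\|$ is the maximum norm and $0\in\mathbb N$. We use the following results.

**(QE) Quantifier elimination** [3]. Consider first-order formulas over $\mathbb R$ whose degree and number of quantifier blocks are bounded by constants. Such a formula, with $N$ variables and integer coefficients of at most $\tau$ bits, has a quantifier-free equivalent of degree $2^{\mathrm{poly}(N)}$ with integer coefficients of $\tau2^{\mathrm{poly}(N)}$ bits. These two bounds do not depend on the number of atoms.

If the formula defines a subset of $\mathbb R$, every boundary point $\xi$ is a root of a nonzero polynomial obeying these bounds. Hence $\xi$ has logarithmic Weil height at most $\tau2^{\mathrm{poly}(N)}$. If $\xi\ne0$, the same bound holds for $\bigl|\log|\xi|\bigr|$.

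**(ETR) Existential sentences** over $\mathbb R$ are decidable in polynomial space [6]. Those of bounded degree, length $\Lambda$ and $N$ variables are decidable in time $\Lambda^{O(N)}$ [3]. A problem is in ∃ℝ if a nondeterministic polynomial-time machine solves it by outputting one existential sentence and accepting when that sentence is true [8].

**(ES) Integer Carathéodory bound** [7]. A nonnegative integer combination of vectors in $\mathbb Z^D$ of norm at most $H$ is such a combination of at most $2D\log_2(4DH)$ of them.

**(Dir) Dirichlet's theorem.** For $a\in\mathbb R^m$ and an integer $q\ge1$, there are an integer $1\le g\le q^m$ and $w\in\mathbb Z^m$ with $\|ga-w\|\le1/q$.

**(Dim)** If a nonempty semialgebraic set $X$ is a countable union of semialgebraic subsets, then one of them has nonempty interior in $X$. Indeed, a semialgebraic subset with empty interior in $X$ has smaller dimension [5, Proposition 2.8.13], so it is null for $(\dim X)$-dimensional Hausdorff measure.

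## 3. Automata and bilinear systems

A *system* $\Sigma$ consists of a nonempty rational polytope $Y\subseteq\mathbb R^n$, a matrix $M(y)$ with $m$ columns, and a vector $t(y)$. The entries of $M$ and $t$ are rational affine functions of $y$. Put
$$f(x)=\min_{y\in Y}\|M(y)x-t(y)\|\quad(x\in\mathbb R^m),\qquad \mu(\Sigma)=\inf_{x\in\mathbb N^m}f(x).$$
Thus $\Sigma$ is a list of bilinear equations, and $\mu$ is the infimum of their error. We also allow an inequality $g\le0$. It abbreviates $g+x'y'=0$ with fresh variables $x'\in\mathbb N$ and $y'\in[0,1]$, so its least error is $\max(g,0)$.

The first lemma refines the reduction of [10]. Its cycle decomposition is standard; compare [14].

**Lemma 3.** There is a nondeterministic procedure that, given $(\mathcal A,\gamma)$, aborts or outputs a system of polynomial size, such that $\delta(\mathcal A,\gamma)$ is the minimum of $\mu(\Sigma)$ over all possible outputs, with $\min\emptyset=\infty$. It uses polynomial space and exponential time. For fixed $k$ and unary guard constants it uses polynomial time.

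*Proof.* Fix a sequence of edges. Its admissible time stamps are defined by $t_0=0$ and constraints $t_i-t_j\le c$ with $c\in\mathbb Z$.

Let $\Delta_g=\{(\lambda_0,\dots,\lambda_{g-1})\ge0:\sum\lambda_j=1\}$. For $\lambda\in\Delta_g$, define $\varphi_\lambda:\mathbb Z\to\mathbb R$ by $\varphi_\lambda(0)=0$ and $\varphi_\lambda(n+1)-\varphi_\lambda(n)=\lambda_{n\bmod g}$. This function is nondecreasing and satisfies $\varphi_\lambda(n+g)=\varphi_\lambda(n)+1$. Therefore
$$n-n'\le gc\implies\varphi_\lambda(n)-\varphi_\lambda(n')\le c,$$
and the converse holds if all $\lambda_j>0$.

So if $(n_i/g)_i$ is admissible, with $n_i\in\mathbb N$, then $(\varphi_\lambda(n_i))_i$ is admissible. The value of the second run is $W\lambda$ for a matrix $W\in\mathbb Z^{d\times g}$ determined by the first. Column $j$ of $W$ is the sum of the first run's rate vectors on the intervals $(n/g,(n+1)/g)$ with $n\equiv j\pmod g$.

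Every run arises in this way. Choose $0=f_0<\dots<f_g=1$ including all fractional parts of its time stamps, put $\lambda_j=f_{j+1}-f_j$, and use the converse above.

By Carathéodory's theorem, $W\lambda=W\lambda'$ for some $\lambda'\in\Delta_g$ with at most $h:=d+1$ nonzero entries. The run $(\varphi_{\lambda'}(n_i))_i$ has the same value and at most $h$ distinct fractional parts, so it can be represented with $g=h$. Hence the values of accepting runs are exactly the vectors $W\lambda$, where $\lambda\in\Delta_h$ and $W$ is the matrix of an accepting run with time stamps in $\frac1h\mathbb N$.

These matrices are the weights of source-to-sink walks in the following graph. Let $c$ be the largest guard constant. Besides the source and sink, the vertices are triples $(\ell,j,\nu)$. Here $j\in\mathbb Z/h$, and $\nu\in\{0,\dots,hc+1\}^k$ records the clocks in units of $1/h$, capped at $hc+1$.

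- A tick arc increments $j$ and all clocks. Its weight has $R(\ell)$ in column $j$ and zeros elsewhere.
- Each enabled edge gives an arc of weight zero. An arc of weight zero also leads from the source to $(\ell_0,0,0)$.
- Each non-tick arc entering an accepting location has a copy leading to the sink.

There are $Q=|L|h(hc+2)^k+2$ vertices.

Cut a source-to-sink walk at the first visit to each vertex, and erase simple cycles from each piece until it is a path. What remains is a walk of length at most $Q^2$ that visits the same vertices. By (ES), the total erased weight is a nonnegative integer combination of the weights of polynomially many erased cycles.

The procedure guesses that many vertices, a source-to-sink walk of length at most $Q^2$ through all of them, and a closed walk of length at most $Q$ at each. It guesses the walks one arc at a time, accumulating their weights $W_0,W_1,\dots$. It outputs
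$$\Bigl(W_0+\sum_{i\ge1}x_iW_i\Bigr)\lambda\le\gamma,\qquad\lambda\in\Delta_h.$$
For $x_i\in\mathbb N$, the matrix in parentheses is always the weight of a source-to-sink walk, and every such weight occurs for some output. This proves the claim about $\delta$. The resource bounds follow from the formula for $Q$. ∎

For the converse reduction, call a system *plain* if $Y=[0,1]^n$ and all coefficients are integers. The loop gadget below comes from [10].

**Lemma 4.** From a plain system $\Sigma$ one can compute in polynomial time a two-clock MPTA $\mathcal A$ with guard constants in $\{0,1\}$, and a target $\gamma$, such that $\min(\delta(\mathcal A,\gamma),1)=\min(\mu(\Sigma),1)$.

*Proof.* Replace $t(y)$ by $x_0t(y)$ and add the equation $x_0=1$, for a new integer variable $x_0$. This preserves $\min(\mu,1)$, so we may assume that $t$ is constant. Write $M(y)=M_0+\sum_{j=1}^ny_jM_j$, with $n\ge1$.

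The automaton has clocks $\alpha,\beta$ and goes through phases $j=1,\dots,n$. Rates are zero unless specified. Phase $j$ starts with both clocks zero. It resets $\beta$ at an arbitrary time $y_j\le1$, then resets $\alpha$ when $\alpha=1$, and enters a hub location with $(\alpha,\beta)=(0,1-y_j)$.

All edges leaving the hub have guard $\alpha=0$. One of them resets both clocks and ends the phase. The others begin loops $i=1,\dots,m$. The automaton accepts after phase $n$.

A loop waits in one location until $\beta=1$ and resets $\beta$. It then waits in a second location until $\alpha=1$, resets $\alpha$, and returns to the hub. The delays are $y_j$ and $1-y_j$, and the clock values are restored. With rates $g+g'$ and $g'$ in the two locations, the loop adds $y_jg+g'$ to the observers, for any integer vectors $g,g'$ we choose.

Let $x_{ij}$ count the traversals of loop $i$ in phase $j$, and let $x^{(j)}=(x_{ij})_i$. We can therefore set up observers with final values
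$$M_0x^{(1)}+\sum_jy_jM_jx^{(j)}\qquad\text{and}\qquad x^{(j)}-x^{(1)}\quad(2\le j\le n).$$
Add the negatives of all these observers, and take $\gamma=(t,0,-t,0)$. A run that exceeds $\gamma$ by less than 1 has all $x^{(j)}$ equal to one vector $x$. For such runs the excess is exactly $\|M(y)x-t\|$, and every pair $(x,y)$ occurs. ∎

## 4. Upper bounds for the gap problems

Fix a system $\Sigma$ of size $\sigma$. By linear programming, compute an integer $B\ge1$ of polynomial bit length such that $\|t(y)\|\le B$ and $\|M(y)v\|\le B\|v\|$ for all $y\in Y$ and all $v$.

**Lemma 5 (dilation).** Let $x\in\mathbb R_{\ge0}^m$, $x'\in\mathbb Z^m$ and $0\le s\le\eta<1$. If $\|x'-(1+s)x\|\le\eta$, then $x'\in\mathbb N^m$ and $f(x')\le2f(x)+2B\eta$.

*Proof.* The entries of $x'$ are integers greater than $-1$. With $e=x'-(1+s)x$, we have
$$M(y)x'-t(y)=(1+s)\bigl(M(y)x-t(y)\bigr)+s\,t(y)+M(y)e.\qquad∎$$

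We now cover $\mathbb Z^m$ by finitely many semialgebraic sets with short descriptions, all of whose points can be rounded as in Lemma 5. The construction resembles the Frank–Tardos decomposition [11], and the rounding follows Babai's nearest-plane method [2].

Fix an integer $q\ge2$ and put $H=q^m$. A *pattern* is a tuple $(z;w_1,\dots,w_r)$ of vectors in $\mathbb Z^m$ with $0\le r\le m$, $\|w_i\|\le H$ and $\|z\|\le(q+m)H$. Let $V_i=\operatorname{span}_{\mathbb R}(w_1,\dots,w_i)$. The *cell* of the pattern is the set of $x\in\mathbb R^m$ such that

- **(a)** $x\in z+V_r$;
- **(b)** for each $1\le i\le r$ there are $s_i\in[0,1/q]$ and $\tilde w_i\in w_i+V_{i-1}$ with $\|\tilde w_i-s_ix\|\le1/q$.

**Lemma 6.**

1. Every $x\in\mathbb Z^m$ lies in a cell.
2. If $x\in\mathbb R^m$ lies in a cell, then there are $x'\in\mathbb Z^m$ and $s\in[0,m/q]$ with $\|x'-(1+s)x\|\le m/q$.

*Proof.* (1) Suppose we have linearly independent $w_1,\dots,w_i$ satisfying (b), starting with $i=0$. Choose a set $J$ of coordinates with $\mathbb R^m=V_i\oplus\mathbb R^J$. Write $x=v+p$, where $v=\sum_jc_jw_j$ and $p\in\mathbb R^J$.

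If $\|p\|\le qH$, stop and put $z=x-\sum_j\lfloor c_j\rfloor w_j$. This integer vector has norm at most $qH+mH$, and (a) holds.

Otherwise apply (Dir) to $p/\|p\|$ in $\mathbb R^J$. We obtain an integer $1\le g\le H$ and $w\in\mathbb Z^J$ with $\|sp-w\|\le1/q$, where $s=g/\|p\|\le1/q$. Since $\|sp\|=g$ and $q\ge2$, we have $\|w\|=g$. Thus $w\ne0$, so $w\notin V_i$.

Put $w_{i+1}=w$, $s_{i+1}=s$ and $\tilde w_{i+1}=w+sv$. Then $\tilde w_{i+1}-sx=w-sp$, which gives (b). The process stops after at most $m$ steps.

(2) Write $x=z+\sum_ic_iw_i$. For $i=r,r-1,\dots,1$, add $\theta_i\tilde w_i$, choosing $\theta_i\in[0,1)$ to make the coefficient of $w_i$ an integer. This leaves the coefficients of $w_{i+1},\dots,w_r$ unchanged. So $x'=x+\sum_i\theta_i\tilde w_i$ is integral. By (b), it satisfies the claim with $s=\sum_i\theta_is_i$. ∎

**Proposition 7.** Given $\Sigma$ and a rational $\varepsilon\in(0,1]$, a nondeterministic polynomial-time procedure outputs an existential sentence of degree at most 2 with $O(\sigma^2)$ variables, such that:

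- if $\mu(\Sigma)=0$, then some possible output is true;
- if some possible output is true, then $\mu(\Sigma)<\varepsilon$.

*Proof.* Put $q=\lceil8mB/\varepsilon\rceil$ and guess a pattern, which has polynomial bit length. Output the sentence saying that there are a real $x\ge0$ in its cell and $y\in Y$ with $\|M(y)x-t(y)\|\le\varepsilon/4$.

The first claim follows from Lemma 6(1). For the second, Lemma 6(2) and Lemma 5 give $x'\in\mathbb N^m$ with $f(x')\le\varepsilon/2+2Bm/q<\varepsilon$. ∎

**Proof of the upper bounds in Theorem 1.** We may assume $\varepsilon\le1$. If $\gamma-\varepsilon$ is dominated, then $\delta(\mathcal A,\gamma-\varepsilon)=0$. If $\gamma$ is not dominated, then $\delta(\mathcal A,\gamma-\varepsilon)\ge\varepsilon$.

To separate these cases, apply Lemma 3 to $(\mathcal A,\gamma-\varepsilon)$, apply Proposition 7, and test the resulting sentence. By (ETR) and Savitch's theorem, this gives a PSPACE algorithm. For fixed $k$ and unary guard constants, the sentence is produced in nondeterministic polynomial time, so the problem is in ∃ℝ.

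For a bounded MIB system, reject if $Y$ is empty. Otherwise write $x$ as a difference of nonnegative vectors and replace each $b_i$ by $b_i-\varepsilon$. The resulting system has $\mu=0$ on yes-instances. It has $\mu\ge\varepsilon$ on no-instances, because an integer inequality with error less than 1 holds exactly. Proposition 7 applies. ∎

## 5. The separation theorem

**Theorem 8.** If a system of size $\sigma$ has $\mu>0$, then $\mu\ge2^{-2^{\mathrm{poly}(\sigma)}}$.

Fix such a system. We show that all sufficiently accurate real solutions lie in finitely many rational slabs of controlled size, and then induct on dimension.

Let $b\in\mathbb Z^m$ and $P\in\mathbb Z^{m\times r}$, where $1\le r\le m$, have entries of at most $\tau$ bits, with $\tau\ge\sigma$. For real $K\ge1$ put
$$S_K=\{z\in\mathbb R^r:\ b+Pz\ge0,\ f(b+Pz)\le1/K\}.$$
These sets shrink as $K$ grows. The condition $z\in S_K$ is an existential formula in $(z,K)$ of degree at most 3, with coefficients of $O(\tau)$ bits.

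**Lemma 9.** There is $K\ge1$ with $\log K\le\tau2^{\mathrm{poly}(\sigma)}$ such that every $z\in S_K$ satisfies $|u\cdot z|\le K$ for some $u\in\mathbb Z^r$ with $0<\|u\|\le K$.

*Proof.* Call a sequence $(z_j)_{j\ge1}$ *good* if $z_j\in S_j$ for all $j$. Subsequences of good sequences are good.

**Step 1: no good sequence has $|u\cdot z_j|\to\infty$ for every nonzero $u\in\mathbb Z^r$.**

Suppose one does, and fix a small $\eta>0$. Let $\nu_j$ be the distribution of $(1+s)z_j$ modulo $\mathbb Z^r$, for $s$ uniform in $[0,\eta]$. Its Fourier coefficient at $u\ne0$ has modulus at most $1/(\pi\eta|u\cdot z_j|)$, which tends to zero. By Weyl's criterion, $\nu_j$ converges weakly to the uniform measure.

So for all large $j$ there are $s\in[0,\eta]$ and $z'\in\mathbb Z^r$ with $\|z'-(1+s)z_j\|<\eta$. Put $x=b+Pz_j$ and $x'=b+Pz'$. Then
$$x'-(1+s)x=-sb+P\bigl(z'-(1+s)z_j\bigr)$$
has norm at most $C\eta$, where $C\ge1$ depends only on $b$ and $P$. If $C\eta<1$, Lemma 5 gives $\mu\le2/j+2BC\eta$. Letting $j\to\infty$ and then $\eta\to0$ contradicts $\mu>0$.

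**Step 2: the directions in which good sequences escape form a semialgebraic set.**

The following notion is a variant of the asymptotic flats of Peterzil and Starchenko [17]. A matrix $A\in\mathbb R^{r\times r}$ with rows $a_1,\dots,a_r$ is a *flag* of $(z_j)$ if there are positive reals $\theta_{i,j}$ such that, as $j\to\infty$,
$$z_j=\sum_i\theta_{i,j}a_i+O(1),\qquad\theta_{r,j}\to\infty,\qquad\theta_{i,j}/\theta_{i+1,j}\to\infty\quad(i<r).$$
Zero rows are allowed. In $u\cdot z_j$, the first row with $a_i\cdot u\ne0$ dominates. Hence
$$Au=0\ \Rightarrow\ u\cdot z_j\text{ is bounded},\qquad Au\ne0\ \Rightarrow\ |u\cdot z_j|\to\infty.\tag{1}$$

Every sequence has a subsequence with a flag. If it is bounded, take $A=0$. Otherwise pass to a subsequence with $\|z_j\|_2\to\infty$ and $z_j/\|z_j\|_2\to a$, and put $\theta_j=a\cdot z_j$. The residual $z_j-\theta_ja$ lies in $a^\perp$ and is $o(\theta_j)$. Repeat with the residual inside $a^\perp$. After at most $r$ steps the residual is bounded. Finally, add zero rows at the top, with sufficiently fast-growing coefficients.

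Let $\mathcal F$ be the set of flags of good sequences. Passing to subsequences shows that $A\in\mathcal F$ if and only if
$$\exists C\ \forall K\ge1\ \exists z\in S_K\ \exists\theta:\quad\theta_r\ge K\ \wedge\ \bigwedge_{i<r}\theta_i\ge K\theta_{i+1}\ \wedge\ \|z-A^\top\theta\|\le C.$$
So $\mathcal F$ is semialgebraic. By Step 1 and (1), every $A\in\mathcal F$ has a nonzero integer vector in its kernel. Steps 3 and 4 bound the size of such a vector uniformly.

**Step 3: local kernels have small height.**

For $A\in\mathcal F$ define the subspace
$$N_A=\{u\in\mathbb R^r:\ A'u=0\text{ for all }A'\in\mathcal F\text{ sufficiently close to }A\}.$$
We claim that there is $K_1$, with $\log K_1\le\tau2^{\mathrm{poly}(\sigma)}$, such that any $N_A$ containing a nonzero integer vector contains one of norm at most $K_1$.

As a neighbourhood $O$ of $A$ shrinks, the common kernel of the matrices in $\mathcal F\cap O$ grows. It is a subspace, so it stabilises. Thus $N_A$ is the common kernel of $\mathcal F\cap O$ for some open box $O$ with rational corners. In particular, there are only countably many spaces $N_A$.

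The orthogonal projector $\Pi_A$ onto $N_A$ is the unique matrix $\Pi$ with $\Pi=\Pi^\top=\Pi^2$ and
$$\forall u\ \Bigl(\Pi u=u\iff\exists\rho>0\ \forall A'\in\mathcal F\ \bigl(\|A'-A\|<\rho\Rightarrow A'u=0\bigr)\Bigr).$$
So each set $\{(\Pi_A)_{ij}:A\in\mathcal F\}\subseteq\mathbb R$ is defined by a formula of bounded degree, with a bounded number of quantifier blocks, $O(\sigma^2)$ variables and coefficients of $O(\tau)$ bits. This set is countable and semialgebraic, hence finite, so all its elements are boundary points. By (QE), every entry of every $\Pi_A$ is algebraic, of height at most $\tau2^{\mathrm{poly}(\sigma)}$.

Suppose the linear system $(I-\Pi_A)u=0$ has a nonzero rational solution. Adjoin all Galois conjugates of its equations. This does not change the rational solutions, so the rank stays below $r$. The row space is now Galois-stable, so its unique reduced row echelon form is rational.

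By Cramer's rule, the entries of that form are quotients of minors of order less than $r$. The height $\mathrm h$ is invariant under conjugation and inversion, and satisfies
$$\mathrm h(\xi\zeta)\le\mathrm h(\xi)+\mathrm h(\zeta),\qquad\mathrm h(\xi\pm\zeta)\le\mathrm h(\xi)+\mathrm h(\zeta)+\log2.$$
A minor is a signed sum of at most $r!$ products of at most $r$ entries. So the echelon form has rational entries of $\tau2^{\mathrm{poly}(\sigma)}$ bits. Reading off a kernel vector and clearing denominators proves the claim.

**Step 4: every $A\in\mathcal F$ has a kernel vector in $U=\{u\in\mathbb Z^r:0<\|u\|\le K_1\}$.**

Let $O$ be an open box meeting $\mathcal F$. By Step 2, $\mathcal F\cap O$ is the countable union of the sets $\{A\in\mathcal F\cap O:Au=0\}$, over nonzero $u\in\mathbb Z^r$. By (Dim), for some $u$ this set has a point $A'$ interior to it in $\mathcal F\cap O$. Then $u\in N_{A'}$. By Step 3, $N_{A'}$ contains some $u'\in U$, and in particular $A'u'=0$.

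So the set $\bigcup_{u\in U}\{A:Au=0\}$ contains a dense subset of $\mathcal F$. It is closed because $U$ is finite, so it contains $\mathcal F$.

**Step 5: conclusion.**

Let $\mathcal K$ be the set of reals $K\ge1$ such that every $z\in S_K$ satisfies $|u\cdot z|\le K$ for some $u\in U$. This set is upward closed.

If $\mathcal K$ were empty, there would be a good sequence with $|u\cdot z_j|>j$ for all $u\in U$. Some subsequence has a flag $A\in\mathcal F$. Step 4 gives $u\in U$ with $Au=0$, contradicting (1).

So $\mathcal K$ is nonempty. Its defining formula has many atoms, but it has bounded degree, one quantifier block, $O(\sigma)$ variables and coefficients of $\tau2^{\mathrm{poly}(\sigma)}$ bits. By (QE), $\log\inf\mathcal K\le\tau2^{\mathrm{poly}(\sigma)}$. Take $K=\max(K_1,1+\inf\mathcal K)$. ∎

**Proof of Theorem 8.** Consider a solvable integer equation $u\cdot z=v$ in $r$ unknowns, with $0<\|u\|\le K$ and $|v|\le K$. Its solutions are $z_0+P'\mathbb Z^{r-1}$, where $z_0$ and $P'$ have entries of $O(r\log 2K)$ bits. To see this, reduce $u$ to a vector with one nonzero entry by $r-1$ unimodular $2\times2$ Bézout transformations, each with entries of absolute value at most $K$.

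Combining this with Lemma 9, we can fix $E=2^{\mathrm{poly}(\sigma)}$ with the following property.

> Suppose $x\in\mathbb N^m$ lies in $b+P\mathbb Z^r$, where $1\le r\le m$ and $b,P$ have entries of at most $\tau$ bits, with $\tau\ge\sigma$. If $f(x)\le2^{-\tau E}$, then $x$ lies in some $\hat b+\hat P\mathbb Z^{r-1}$, where $\hat b,\hat P$ have entries of at most $\tau E$ bits.

Indeed, write $x=b+Pz$ with $z\in\mathbb Z^r$. Then $z\in S_K$ for the $K$ of Lemma 9, so $z$ satisfies an equation as above. Take $\hat b=b+Pz_0$ and $\hat P=PP'$.

Now let $x\in\mathbb N^m$ satisfy $f(x)\le2^{-\sigma E^m}$. Start from $b=0$, $P=I$ and $\tau=\sigma$, and apply the property $m$ times. It follows that the entries of $x$ have at most $\sigma E^m=2^{\mathrm{poly}(\sigma)}$ bits.

Then $f(x)$ is the optimum of a rational linear program of size $2^{\mathrm{poly}(\sigma)}$. It is positive because $\mu>0$, so it is at least $2^{-2^{\mathrm{poly}(\sigma)}}$. Every other $x\in\mathbb N^m$ has $f(x)>2^{-\sigma E^m}$. The theorem follows. ∎

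**Proof of the separation bound and the upper bound in Theorem 2.** By Lemma 3, $\delta$ is the minimum of finitely many values $\mu(\Sigma)$, for systems of polynomial size. Theorem 8 therefore gives the separation bound.

To decide whether $\delta=0$, guess $\Sigma$ using Lemma 3. Apply Proposition 7 with $\varepsilon=2^{-2^{\mathrm{poly}(\sigma)}}$, the bound from Theorem 8. Some output sentence is true if and only if $\mu(\Sigma)=0$. The sentence has exponential length but only polynomially many variables, so by (ETR) it can be tested in exponential time. Thus Limit Domination is in NEXPTIME. ∎

## 6. Lower bounds

### 6.1 PSPACE-hardness

Reachability is PSPACE-hard for automata with one counter ranging over $\{0,\dots,b\}$, updates $p\in[-b,b]$ and non-strict tests against constants [9]. We recall the simulation by two clocks [12], to confirm that closed guards suffice.

Represent the counter value $v$ by $(\alpha,\beta)=(0,v)$. Tests are guards on $\beta$, together with $\alpha=0$. To add $p$, reset $\beta$ when $\beta=b$, and then reset $\alpha$ under the guard $\alpha=b+p\wedge\beta\le b$. This is possible exactly when $0\le v+p\le b$, and it yields $(0,v+p)$.

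Add one observer of rate zero and take $\gamma=\varepsilon=1$. This completes Theorem 1(1).

### 6.2 ∃ℝ-hardness

It is ∃ℝ-hard to decide whether equations of the forms $x=1$, $x+x'=x''$ and $xx'=1$ have a solution in $[1/2,2]^n$ [1]. Substitute $x=(1+3y)/2$ and clear denominators. The question becomes whether given integer polynomials $p_1,\dots,p_s$, of degree at most 2 and with bounded coefficients, have a common zero in $[0,1]^n$.

By (QE), there is $\kappa=\mathrm{poly}(n)$ such that the minimum of $\max_i|p_i|$ on the cube is either zero or greater than $2^{-2^\kappa}$.

Add variables $\omega_0,\dots,\omega_\kappa\in[0,1]$ and the polynomials $4\omega_0-1$ and $\omega_{i+1}-\omega_i^2$. These vanish exactly when $\omega_i=a_i:=4^{-2^i}$ for all $i$. Let $y$ now denote all the real variables. Choose an integer $D$ such that the absolute values of the coefficients of each polynomial sum to at most $D-1$.

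Introduce integer variables $X$ and $X_i$, with one $X_i$ for each $y_i$. For each polynomial $p$, obtain $\tilde p$ from $Xp(y)$ by replacing every monomial $Xy_iy_j$ with $X_iy_j$. Let $\Sigma$ be the plain system
$$X_i=Xy_i\ \text{ for all }i,\qquad\tilde p=0\ \text{ for all }p,\qquad X\omega_\kappa\ge16D+1.$$

Suppose the polynomials have a common zero $y$. By (Dir), applied to large integer multiples of $y$, there are arbitrarily large integers $X$ with $Xy$ arbitrarily close to an integer vector. Take that vector as $(X_i)_i$. Since $\omega_\kappa>0$, this shows $\mu(\Sigma)=0$.

Conversely, suppose some assignment has error at most 1. Then $X\omega_\kappa\ge16D$, and $|Xp(y)|\le D$ for each $p$. With $\xi=D/X$, this says $16\xi\le\omega_\kappa\le1$ and $|p(y)|\le\xi$.

We claim that $\omega_i\le a_i+4\xi$. This is clear for $i=0$. Using $a_i\le1/4$ and $\xi\le1/16$, the induction step is
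$$\omega_{i+1}\le(a_i+4\xi)^2+\xi=a_{i+1}+8a_i\xi+16\xi^2+\xi\le a_{i+1}+4\xi.$$
Thus $16\xi\le a_\kappa+4\xi$, so $\xi<2^{-2^\kappa}$. By the choice of $\kappa$, the polynomials $p_1,\dots,p_s$ have a common zero.

So yes-instances give $\mu=0$, and for no-instances every assignment has error greater than 1. Lemma 4 gives $(\mathcal A,\gamma)$ with $\delta=0$ or $\delta\ge1$, respectively. The gap instance with target $\gamma+\frac12$ and $\varepsilon=\frac14$ completes Theorem 1(2).

For Theorem 1(3), use the constraints $\pm(M(y)x-t(y))\le1$ and $x\ge0$, with $\varepsilon=\frac12$. Extra variables $x_0=1$ and $y_0=1$ put these in MIB form. ∎

### 6.3 NEXPTIME-hardness

A *program* is a straight-line program over $\mathbb N$ that starts from 1 and uses addition, subtraction with nonnegative result, multiplication, integer quotient and remainder. A program of length $l$ computes numbers at most $2^{2^l}$.

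The next lemma is essentially due to Bertoni, Mauri and Sabadini [4]. We include a proof of the form we need. The change of base in it is a trick of Bshouty.

**Lemma 10.** Suppose a polynomial-space transducer outputs $F(w)\in\mathbb N$ in binary, possibly with exponentially many bits. Then a program computing $F(w)$ can be constructed from $w$ in polynomial time.

*Proof.* The standard proof that quantified Boolean formulas are PSPACE-hard gives, in polynomial time, a formula $\Phi(\xi_0,\dots,\xi_{n-1})$, with $n\ge1$, that is true exactly when bit number $\sum_i\xi_i2^i$ of $F(w)$ is 1.

Put $\Phi$ in prenex form, with variables $\xi_0,\dots,\xi_{p-1}$ numbered so that inner quantifiers bind later variables. Rewrite it using only $\neg,\wedge,\forall$. Each subformula has a truth table $v\in\{0,1\}^N$ over the variables in scope, where $2\le N\le2^p$. Write $v(C)=\sum_{i<N}v_iC^i$.

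Let $C\ge4$ and $C'=C^{2^{4p}}$. By repeated squaring, each rule below takes polynomially many instructions.

- *Variable.* The table of $\xi_i$ has $v(C)=C^{2^i}\prod_{j\ne i}(1+C^{2^j})$.
- *Negation.* We have $(\neg v)(C)=(C^N-1)/(C-1)-v(C)$.
- *Change of base.* For $2\le D\le C^{N^2}$ we have $v(D)=v(C')\bmod(C'-D)$. This holds because $C'\equiv D$ modulo $C'-D$, and $v(D)<D^N\le C'-D$.
- *Conjunction.* From $u(C')$ and $v(C')$, change base and compute
$$(u\wedge v)(C)=\Bigl(u(C^{N+1})\,v(C^{N^2-N})\bmod(C^{N^2}-1)\Bigr)\bmod C^N.$$
- *Universal quantifier.* Split $v(C')$ into its two halves by division by $(C')^{N/2}$, and take their conjunction.

To check the conjunction rule, note that the exponent of the term $u_iv_j$ is congruent modulo $N^2$ to $i+N((i-j)\bmod N)$. These reduced exponents are distinct and lie in $[0,N^2)$. So the reduced sum is less than $C^{N^2}-1$ and equals the first remainder. Its exponents below $N$ are exactly those with $i=j$.

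Put $C_0=4$ and $C_{l+1}=C_l^{2^{4p}}$. Evaluate a subformula lying below $l$ conjunctions and quantifiers at base $C_{l+1}$. This yields the table of $\Phi$ at base $C_1$. A final change to base 2 gives $F(w)$. ∎

**Lemma 11.** The following problem is NEXPTIME-hard. Given $\kappa$ in unary and equations of the forms $v=1$, $v=a+b$ and $v=ab$, is there a solution in natural numbers at most $2^{2^\kappa}$?

*Proof.* We use Chinese remaindering, in the spirit of Manders and Adleman [16]. Consider a Subset Sum instance with weights $a_1,\dots,a_N$ and target $T$. Put $S=1+T+\sum_ia_i$. Let $n_i=p_i^j$, where $p_i$ is the $i$th prime and $j$ is least with $2^j\ge2NS$. Define
$$Z=\prod_in_i,\qquad w_i=\lceil a_in_i/S\rceil,\qquad W=\sum_iw_iZ/n_i.$$

The solutions of $e^2\equiv e\pmod Z$ are the numbers $e$ whose residue $b_i$ modulo each $n_i$ is 0 or 1. Every vector $(b_i)\in\{0,1\}^N$ occurs. For such an $e$, put $s=\sum_ib_ia_i$. Then $eW/Z$ is congruent modulo 1 to
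$$\sum_i\frac{b_iw_i}{n_i}\in\Bigl[\frac sS,\frac{s+1/2}{S}\Bigr]\subseteq[0,1).$$
So the instance is positive if and only if some $e\in\mathbb N$ satisfies
$$e^2\bmod Z=e\qquad\text{and}\qquad\bigl\lfloor S\cdot(eW\bmod Z)/Z\bigr\rfloor=T.\tag{2}$$

The numbers $S,T,Z,W$ are computable from the instance in logarithmic space, because iterated addition, iterated multiplication and division are [13].

Now take a language in NEXPTIME. Its exponentially padded version is in NP, so it reduces to Subset Sum in logarithmic space. The resulting $S,T,Z,W$ are therefore computable in space polynomial in the unpadded input. Lemma 10 gives programs for them.

Each program instruction, and each operation in (2), translates into a constant number of equations of the allowed forms. For example, dividing $a$ by $b$ is expressed by $a=qb+r$ and $r+r'+1=b$. Condition (2) forces $e<Z$, so all values involved are at most $2^{2^\kappa}$ for a polynomially bounded $\kappa$. ∎

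**Completion of Theorem 2.** Take an instance of the problem in Lemma 11. Add the equations $c_0=2$ and $c_{i+1}=c_i\cdot c_i$ for $i<\kappa$. For each original variable $v$, add $v+\bar v=c_\kappa$ with a fresh variable $\bar v\in\mathbb N$. These equations enforce the bound $2^{2^\kappa}$.

Keep the linear equations. Using reciprocals as in [10, 18], replace each product equation $v=ab$ by
$$(a+1)y=1,\qquad(v+b)y=b,\tag{3}$$
with a fresh $y\in[0,1]$. The pair (3) has a solution $y$ exactly when $v=ab$. We obtain a plain system $\Sigma$ that has an exact solution if and only if the instance is positive.

Consider an assignment with error at most $1/2$. The linear equations hold exactly. In (3) we have $y\ge1/(2a+2)$, and hence $v\le(a+1)(2b+1)$. This bounds $c_1,\dots,c_\kappa$ in turn, and then all other integer variables. So only finitely many integer vectors $x$ have $f(x)\le1/2$.

Consequently $\mu(\Sigma)=0$ if and only if $\Sigma$ has an exact solution. Lemma 4 now gives NEXPTIME-hardness of Limit Domination for two clocks and guard constants in $\{0,1\}$.

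Finally, keep only the equations for $c_0,\dots,c_\kappa$, encoded by (3), and add $c_\kappa y=1$ and $y=0$ for a fresh $y\in[0,1]$. There is no exact solution, so the same finiteness argument gives $\mu>0$. The assignment $c_i=2^{2^i}$, $y=1/c_\kappa$ gives $\mu\le2^{-2^\kappa}$. By Lemma 4, there is an instance of size $\mathrm{poly}(\kappa)$ with $0<\delta\le2^{-2^\kappa}$. ∎
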